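\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}_0}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\G}{\Gamma}

\begin{document}

\title[Toroidalization of generating sequences]{A short proof of
toroidalization of generating sequences in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghezzi and Kashcheyeva showed that in a defectless extension of
valued two dimensional function fields, the map between generating
sequences becomes toroidal after quadratic transforms. We give a
short proof from classical facts on surfaces and valuations. It uses
no jumping polynomials, and it does not assume the Strong
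Monomialization theorem of Cutkosky and Piltant: the monomial form is
obtained by normalizing and computing one length. The proof is valid
in every characteristic and does not require separability.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short and self-contained proof of the main theorem
of \cite{GK}. We first fix the notation, which is kept throughout.

Let $\kk$ be an algebraically closed field and let $K^*/K$ be a
finite extension of function fields of transcendence degree $2$ over
$\kk$. Fix a nontrivial $\kk$-valuation $\nu^*$ of $K^*$, and write
$\nu$ for its restriction to $K$. The valuation rings are
$V\subset V^*$, the value groups are $\G\subset\G^*$, and
$e=[\G^*:\G]$. Let $K^h\subset K^{*h}$ be the henselizations. The
extension $V^*/V$ is \emph{defectless} if
\[
[K^{*h}:K^h]=e\,[V^*/m_{V^*}:V/m_V].
\]
Here $m_A$ stands for the maximal ideal of a local ring $A$. For
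separable extensions this is equivalent to the definition by
splitting fields in Section 7.1 of \cite{CP}. The condition always
holds in characteristic zero.

A local ring is \emph{algebraic} if it is essentially of finite type
over $\kk$. Suppose that $A$ is such a domain and that $\omega$ is a
valuation of its quotient field dominating $A$. Put
\[
\Phi_A=\omega(A\setminus\{0\}),\qquad
I_\gamma=\{f\in A\mid\omega(f)\ge\gamma\}\quad(\gamma\in\Phi_A).
\]
Following \cite{Spi}, a sequence $\{Q_i\}$ in $A$ is a
\emph{generating sequence} of $\omega$ if each $I_\gamma$ is
generated by the monomials in the $Q_i$ of value at least $\gamma$.
It is \emph{minimal} if no proper subsequence has this property.

The following theorem is due to Ghezzi, H\`a and Kashcheyeva
\cite[8.1]{GHK} in characteristic zero, and to Ghezzi and Kashcheyeva
\cite[1.2]{GK} for separable extensions in positive characteristic.
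The meaning of toroidal structure is spelled out in Section
\ref{statement}.

\begin{theorem}\label{main}
Assume that $V^*/V$ is defectless. Let $R$ and $S$ be algebraic
regular local rings with quotient fields $K$ and $K^*$, such that
$V^*$ dominates $S$ and $S$ dominates $R$. Then there are sequences
of quadratic transforms $R\to\bar R$ and $S\to\bar S$ along $\nu^*$
such that $\bar S$ dominates $\bar R$, and the map between generating
sequences of $\nu$ in $\bar R$ and of $\nu^*$ in $\bar S$ has a
toroidal structure.
\end{theorem}

The difficult case is that of a non-discrete group $\G^*\subset\QQ$.
There the proof in \cite{GK} starts from the stable Strong
Monomialization theorem of Cutkosky and Piltant \cite[7.35]{CP},
which comes from the analysis of an algorithm that blows up $R$ and
$S$ in turn. It then constructs jumping polynomials in both rings and
follows them through that algorithm. Later Cutkosky \cite{C1}
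extended Strong Monomialization to two dimensional excellent local
rings, following the steps of \cite{CP} with a more direct final
argument. He obtained the form
\begin{equation}\label{form}
u=x^e\delta,\qquad v=y,\qquad
\nu^*(x)\text{ generates }\G^*/\G,
\end{equation}
where $(u,v)$ and $(x,y)$ are regular parameters of $\bar R$ and
$\bar S$, and $\delta$ is a unit. From it he derived the structure of
the extension of associated graded rings. This is the closest earlier
work.

Our proof of this case has two steps. In Section \ref{sm} we obtain
(\ref{form}) by blowing up $R$ only. Let $C$ be the local ring, at
the center of $\nu^*$, of the normalization in $K^*$ of a suitable
transform of $R$. A B\'ezout identity produces $x\in C$ with
$u=x^e\delta$. Since there is no defect, $C/(u,v)$ has length $e$.
Hence $C/(x,v)$ has length $1$, so $C$ is regular and is
automatically an iterated quadratic transform of $S$. This replaces
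the monomialization algorithm, and no stability statement is needed.

In Sections \ref{gs} and \ref{proof} we observe that (\ref{form})
gives $\Phi_{\bar S}=\Phi_{\bar R}+\NN\,\nu^*(x)$. So every
irreducible element of the semigroup $\Phi_{\bar S}$ other than
$\nu^*(x)$ is the value of an element of $\bar R$, and any choice of
such elements gives a minimal generating sequence. This replaces the
construction of jumping polynomials and the study of their
transforms.

The construction of $x$, with the length argument for the regularity
of $C$, appears to be new. The other ingredients have precedents.
Normalizing a blow-up of the base is Jung's method (see \cite{P}).
Lemma \ref{degree} is a form of the known relation between local
degree and defect \cite[3.4]{C1}, and the element $w$ in its proof is
the standard one used in Section 2 of \cite{C2}. Cutkosky uses module
generators with values in distinct cosets of $\G$ to compare graded
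rings (see \cite{C1,C3}), and we obtain the formula for
$\Phi_{\bar S}$ in the same way. Lemma \ref{criterion} belongs to the
known theory of generating sequences \cite{Spi,CV}; we prove it by a
count of values in the spirit of \cite{CT}. In the remaining cases
our generating sequences are those of \cite{GK}.

\section{Statement of the result}\label{statement}

The \emph{toroidal structure} in Theorem \ref{main} is the one
defined in Section 2 of \cite{GK}. It depends on the type of $\nu^*$.
Below, $\delta$ and $\epsilon$ are units of $\bar S$, and $a,b,c,d$
are nonnegative integers.

\begin{itemize}
\item[(1)] \emph{$\nu^*$ is divisorial.} Then $\bar R=V$ and
$\bar S=V^*$. Their regular parameters $u$ and $x$ satisfy
$u=x^a\delta$ with $a>0$, and $\{u\}$, $\{x\}$ are minimal generating
sequences.

\item[(2)] \emph{$\nu^*$ has rank $2$.} There are regular parameters
$(u,v)$ of $\bar R$ and $(x,y)$ of $\bar S$ which are minimal
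generating sequences and satisfy
\[
u=x^ay^b\delta,\qquad v=y^d\epsilon,\qquad ad\ne0.
\]

\item[(3)] \emph{$\nu^*$ has rank $1$ and rational rank $2$.} As in
(2), but with
\[
u=x^ay^b\delta,\qquad v=x^cy^d\epsilon,\qquad ad-bc\ne0.
\]

\item[(4)] \emph{$\G^*$ is a non-discrete subgroup of $\QQ$.} There
are a generating sequence $\{H_l\}_{l\ge0}$ of $\nu$ in $\bar R$ and
regular parameters $(x,y)$ of $\bar S$ such that
\[
H_0=x^a\delta,\qquad H_1=y,\qquad a>0,
\]
and $\{x,\{H_l\}_{l>0}\}$ is a minimal generating sequence of $\nu^*$
in $\bar S$.

\item[(5)] \emph{$\G^*\cong\ZZ$ and $\nu^*$ is not divisorial.} There
are regular parameters $(u,v)$ of $\bar R$ and $(x,y)$ of $\bar S$
such that $\nu(u)$ generates $\G$, $\nu^*(x)$ generates $\G^*$, and
$u=x^a\delta$ with $a>0$. There are also elements $T_i\in\bar R$ such
that $\{u,\{T_i\}_{i>0}\}$ and $\{x,\{T_i\}_{i>0}\}$ are non-minimal
generating sequences in $\bar R$ and $\bar S$ respectively.
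\end{itemize}

By Abhyankar's inequality \cite[Theorem 1]{Ab1} the list is
exhaustive. In cases (2)--(5) the rings $V$ and $V^*$ have residue
field $\kk$. Hence so do $R$ and $S$, which therefore have dimension
two.

\section{Valuations and quadratic transforms}\label{easy}

\subsection{Classical facts}
Besides basic commutative algebra, we use the five facts below. In
the first three, $A$ is a two dimensional algebraic regular local
ring, $\omega$ is a $\kk$-valuation of its quotient field whose ring
$W$ dominates $A$, and $A=A_0\to A_1\to\cdots$ is the sequence of
quadratic transforms along $\omega$.

\begin{itemize}
\item[(F1)] If $\omega$ is divisorial, then $A_n=W$ for some $n$
\cite[4.4]{Ab2}. Otherwise all $A_n$ have dimension two and
$W=\bigcup_nA_n$ \cite[Lemma 12]{Ab1}.

\item[(F2)] A two dimensional regular local ring which dominates $A$
and is dominated by $W$ is one of the $A_n$ \cite[Theorem 3]{Ab1}.

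\item[(F3)] If $\omega$ is not divisorial and $0\ne f\in A$, then for
some $n$ the element $f$ is a unit times a monomial in a regular
system of parameters of $A_n$ (embedded resolution of curves,
\cite[Theorem 2]{Ab1}).

\item[(F4)] Let $V_1=V^*,V_2,\dots,V_r$ be the extensions of $V$ to
$K^*$. The integral closure $B$ of $V$ in $K^*$ has exactly $r$
maximal ideals $m_{V_i}\cap B$, and its localizations at them are the
$V_i$ \cite[\S13]{E}.

\item[(F5)] $K^*\otimes_KK^h=L_1\times\dots\times L_r$, where $L_i$
is the henselization of $K^*$ at $V_i$ \cite[\S17]{E}.
\end{itemize}

We write $R_n$ and $S_n$ for the successive quadratic transforms of
$R$ and $S$ along $\nu^*$. Two elementary remarks will be used
repeatedly.

\begin{remark}\label{absorb}
Suppose that $V^*$ is an increasing union of local $\kk$-algebras
$C_n$, each dominated by $V^*$. Then any algebraic local ring $A$
dominated by $V^*$ is dominated by $C_n$ for $n\gg0$. Indeed, $A$ is
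the localization of a finitely generated $\kk$-algebra at the center
of $\nu^*$, and it suffices that $C_n$ contain the generators.
\end{remark}

\begin{remark}\label{values}
The values of a generating sequence in $A$ generate the semigroup
$\Phi_A$. Indeed, an element of value $\gamma$ is an $A$-linear
combination of monomials of value at least $\gamma$, and these cannot
all have value greater than $\gamma$.
\end{remark}

\subsection{Divisorial valuations}
If $R$ has dimension one then $R=V$. Otherwise $V$ is one of the
$R_n$ by (F1). The same holds for $S$ and $V^*$. Since
$V\subset V^*$ is an extension of discrete valuation rings, (1) holds
with $a=e$.

\subsection{Valuations of rational rank two}

\begin{lemma}\label{independent}
Let $A$ be a two dimensional algebraic regular local ring dominated
by $\omega$. If the regular parameters $(u,v)$ of $A$ have rationally
independent values, then they form a minimal generating sequence.
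\end{lemma}

\begin{proof}
Expand a nonzero $f\in A$ in $\hat A=\kk[[u,v]]$. Let
$M_1,\dots,M_s$ be the monomials of this expansion that are minimal
for divisibility; there are finitely many. By faithful flatness
$f=\sum a_iM_i$ with $a_i\in A$. Comparing the coefficients of $M_i$
shows that each $a_i$ is a unit. The $M_i$ have distinct values, so
$\omega(f)=\min_i\omega(M_i)$. Thus $f\in I_\gamma$ forces
$M_i\in I_\gamma$ for all $i$. Minimality follows from Remark
\ref{values}.
\end{proof}

Assume that $\nu^*$ has rational rank two. Choose $f,g\in m_V$ with
rationally independent values. If the rank is two, let $\Delta$ be
the nonzero proper convex subgroup of $\G^*$, which has rational rank
one, and choose $f$ with $\nu(f)\in\Delta$. By (F1), and (F3) applied
to $fg$, both $f$ and $g$ are units times monomials in regular
parameters $(u,v)$ of some $\bar R=R_n$. Hence $\nu(u)$ and $\nu(v)$
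are independent.

By Remark \ref{absorb}, and (F3) applied to $uv$, some $\bar S=S_m$
dominates $\bar R$ and has regular parameters $(x,y)$ with
\[
u=x^ay^b\delta,\qquad v=x^cy^d\epsilon .
\]
The independence of $\nu(u),\nu(v)$ implies that $ad-bc\ne0$ and that
$\nu^*(x),\nu^*(y)$ are independent. Now Lemma \ref{independent}
gives (3).

If the rank is two, we may assume that $v$ divides $f$, so that
$\nu(v)\in\Delta$ by convexity. If $c$ and $d$ were both positive,
the independent values $\nu^*(x)$ and $\nu^*(y)$ would both lie in
$\Delta$, which is impossible. After interchanging $x$ and $y$ if
necessary we get $c=0$. This is (2).

\subsection{Zero dimensional valuations of rational rank one}
These are cases (4) and (5). \emph{From now on we assume that
$\G^*\subset\QQ$ and $V^*/m_{V^*}=\kk$.} Note that $\G^*/\G$ is
cyclic, because finitely generated subgroups of $\QQ$ are cyclic.

\begin{lemma}\label{power}
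Let $0\ne c\in m_V$. There are arbitrarily large $n$ such that $c$ is
a unit times a power of a regular parameter of $R_n$.
\end{lemma}

\begin{proof}
By (F1) and (F3), $c$ is a unit times a monomial in regular
parameters $(u,v)$ of $R_n$ for some $n$ as large as we please. Write
$\nu(u)=p\theta$ and $\nu(v)=q\theta$ with positive integers $p,q$,
say $p\le q$. If $p<q$, then $c$ is a unit times a monomial in the
regular parameters $(u,v/u)$ of $R_{n+1}$, and $(p,q)$ is replaced by
$(p,q-p)$. After finitely many such steps we reach $p=q$. In the next
transform $v/u$ is then a unit and $u$ is a regular parameter.
\end{proof}

\section{Strong Monomialization}\label{sm}

Let $B_n$ be the integral closure of $R_n$ in $K^*$, and let $C_n$ be
its localization at the maximal ideal $m_{V^*}\cap B_n$. The ring
$B_n$ is finite over $R_n$, since $R_n$ is algebraic. Its local rings
at maximal ideals are normal of dimension two, hence Cohen--Macaulay.
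Therefore $B_n$ is a free $R_n$-module.

The ring $B$ of (F4) is the increasing union of the $B_n$, by (F1).
It follows from (F4) that $V^*$ is the increasing union of the $C_n$.

\begin{lemma}\label{degree}
For $n\gg0$ we have $\dim_\kk C_n/m_{R_n}C_n=[K^{*h}:K^h]$.
\end{lemma}

\begin{proof}
By (F4) and the Chinese remainder theorem there is $w\in B$ which
lies in $m_{V^*}$ and is a unit in $V_2,\dots,V_r$. Let $F(X)\in V[X]$
be the characteristic polynomial of multiplication by $w$ on the
$K$-vector space $K^*$, and let $\bar F\in\kk[X]$ be its reduction. We
compute in two ways the multiplicity of $0$ as a root of $\bar F$.

By (F5), $F=F_1\cdots F_r$, where $F_i$ is the characteristic
polynomial of $w$ in $L_i/K^h$. Since $K^h$ is henselian, all roots
of $F_i$ have the same value as $w$ has in $L_i$. So the roots of
$F_1$ reduce to $0$ and the other roots of $F$ do not. The
multiplicity is therefore $\deg F_1=[K^{*h}:K^h]$.

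Now take $n$ so large that $w\in B_n$. As $B_n$ is free over $R_n$,
the polynomial $\bar F$ is the characteristic polynomial of $w$ on
the finite $\kk$-algebra $B_n/m_{R_n}B_n$. This algebra is the
product of its localizations. Every maximal ideal of $B_n$ is
contracted from a maximal ideal of $B$, so $m_{V^*}\cap B_n$ is the
only one containing $w$. Thus $w$ is nilpotent in the factor
$C_n/m_{R_n}C_n$ and invertible in the other factors. The
multiplicity is therefore $\dim_\kk C_n/m_{R_n}C_n$.
\end{proof}

\begin{theorem}\label{strong}
Assume that $V^*/V$ is defectless. Then there are $\bar R=R_n$ and
$\bar S=S_m$ dominating it, with regular parameters $(u,v)$ and
$(x,v)$ respectively, such that
\[
u=x^e\delta
\]
for a unit $\delta\in\bar S$, and the class of $\nu^*(x)$ generates
$\G^*/\G$. If $\G^*\cong\ZZ$, we can arrange that $\nu^*(x)$
generates $\G^*$ and $\nu(u)$ generates $\G$.
\end{theorem}

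\begin{proof}
Choose $z\in m_{V^*}$ whose value generates $\G^*/\G$. If
$\G^*\cong\ZZ$, choose it so that its value generates $\G^*$. Take
$c\in m_V$ with $\nu(c)=e\nu^*(z)$, so that $z^e/c$ is a unit of
$V^*$. For all large $n$ the element $z^e/c$ is a unit of $C_n$, the
ring $C_n$ dominates $S$ (Remark \ref{absorb}), and
$\dim_\kk C_n/m_{R_n}C_n=e$ (Lemma \ref{degree}). By Lemma
\ref{power} we can fix such an $n$ for which $c$ is a unit times
$u^a$, where $(u,v)$ are regular parameters of $R_n$. Put $C=C_n$.
Then
\begin{equation}\label{zu}
z^e/u^a\ \text{ is a unit of }C .
\end{equation}

Let $g=\gcd(a,e)$. By (\ref{zu}),
$(e/g)\nu^*(z)=(a/g)\nu(u)\in\G$. Since $\nu^*(z)$ has order $e$
modulo $\G$, we get $g=1$. Choose integers $\alpha,\beta$ with
$\alpha a+\beta e=1$, and set
\[
x=z^\alpha u^\beta .
\]
Then $x^e=(z^e/u^a)^\alpha\,u$, so $u=x^e\delta$ with $\delta$ a unit
of $C$. As $C$ is normal, $x\in C$, and clearly $x\in m_C$.

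Since $C$ is Cohen--Macaulay and $(u,v)C$ is $m_C$-primary, $u$ is a
nonzerodivisor on $C/vC$. Hence so is $x$, and
\begin{equation}\label{length}
e=\dim_\kk C/(u,v)=\dim_\kk C/(x^e,v)=e\cdot\dim_\kk C/(x,v).
\end{equation}
It follows that $m_C=(x,v)$. So $C$ is a two dimensional regular
local ring, and $C=S_m$ for some $m$ by (F2).

Finally, $\nu^*(z)=(a/e)\nu(u)=a\nu^*(x)$. Thus $\nu^*(x)$ generates
$\G^*/\G$. If $\G^*\cong\ZZ$, then $\nu^*(x)$ generates $\G^*$, and
$\nu(u)=e\nu^*(x)$ generates its subgroup $\G$ of index $e$.
\end{proof}

\begin{remark}
The absence of defect is used only in the first equality of
(\ref{length}). Without it, the same computation shows that the
length of $C/(x,v)$ equals the defect $[K^{*h}:K^h]/e$.
\end{remark}

\section{Generating sequences and semigroups}\label{gs}

In this section $A$ is a two dimensional algebraic regular local
ring. It is dominated by a valuation $\omega$ of its quotient field,
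with residue field $\kk$ and value group contained in $\QQ$.

\begin{lemma}\label{parameter}
Let $(x,y)$ be regular parameters of $A$ and let $\gamma\in\Phi_A$.
\begin{itemize}
\item[1)] If $\gamma\le\omega(y)$, then $I_\gamma$ is generated by
$y$ and a power of $x$.
\item[2)] If $\gamma<\omega(y)$, then $\gamma$ is a multiple of
$\omega(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
The ring $A/yA$ is a discrete valuation ring with parameter $x$, so
every $f\notin yA$ has the form $f=\epsilon x^j+yg$ with $\epsilon$ a
unit. If $f$ and $y$ lie in $I_\gamma$, then so does $x^j$. This
proves 1). If $\omega(f)<\omega(y)$, then
$\omega(f)=\omega(f-yg)=j\omega(x)$. This proves 2).
\end{proof}

\begin{lemma}\label{criterion}
Assume that the value group of $\omega$ is not discrete.
\begin{itemize}
\item[1)] For every $N>0$ there is $\gamma\in\Phi_A$ with
$I_\gamma\subset m_A^N$.
\item[2)] A sequence of nonzero elements of $m_A$ is a generating
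sequence if and only if its values generate the semigroup $\Phi_A$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu$ be the least value of an element of $m_A$. For a positive
integer $s$, let $h(s)$ be the number of elements of $\Phi_A$ less
than $s\mu$. Elements of $A$ with distinct values less than $s\mu$
are linearly independent modulo $I_{s\mu}$, and
$m_A^s\subset I_{s\mu}$. Hence
\[
h(s)\le\dim_\kk A/I_{s\mu}<\infty .
\]

1) The semigroup $\Phi_A$ generates a non-discrete subgroup of $\QQ$,
so it meets infinitely many cosets of $\ZZ\mu$. Choose $N$ of its
elements in distinct cosets, and an integer $s_0$ such that all of
them are less than $s_0\mu$. Adding multiples of $\mu$ to them shows
that $h(s)\ge N(s-s_0)$.

Suppose that $I_{s\mu}$ contains an element $f\notin m_A^N$. The
$m_A$-adic graded ring of $A/fA$ is a polynomial ring in two
variables modulo a form of degree at most $N-1$. Each of its graded
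pieces has dimension at most $N-1$. Therefore
\[
N(s-s_0)\le h(s)\le\dim_\kk A/(fA+m_A^s)\le(N-1)s,
\]
that is, $s\le Ns_0$. So $I_{s\mu}\subset m_A^N$ whenever $s>Ns_0$.

2) Necessity is Remark \ref{values}. For the converse, let $J$ be the
ideal generated by the monomials of value at least $\gamma$ in the
given sequence, and let $0\ne f\in I_\gamma$. Some monomial $M\in J$
has the same value as $f$. Since the residue field of $\omega$ is
$\kk$, we have $\omega(f-\lambda M)>\omega(f)$ for some
$\lambda\in\kk$. As every $h(s)$ is finite, repeating this step shows
that $f\in J+I_{s\mu}$ for all $s$. By 1) and Krull's intersection
theorem, $f\in\bigcap_N(J+m_A^N)=J$.
\end{proof}

A nonzero element of $\Phi_A$ is \emph{irreducible} if it is not a
sum of two nonzero elements. The nonzero elements of $\Phi_A$ are
bounded below by a positive number, so each of them is a sum of
irreducible ones. Thus a subset generates $\Phi_A$ exactly when it
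contains all the irreducible elements. By Lemma \ref{criterion}, in
the non-discrete case \emph{a sequence whose values are the
irreducible elements of $\Phi_A$, each taken once, is a minimal
generating sequence}.

\section{Toroidalization of generating sequences}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Cases (1)--(3) were settled in Section \ref{easy}. For (4) and (5),
take $\bar R$, $\bar S$, $u$, $v$, $x$ as in Theorem \ref{strong}.

If $e=1$ and $\G^*$ is not discrete, we make one adjustment. In this
situation $(u,v)$ are regular parameters of both rings. We
interchange them if necessary so that $\nu(u)\le\nu(v)$, and we take
$x=u$. The conclusions of Theorem \ref{strong} still hold.

Set $T_1=v$. As long as $\nu(T_i)=n_i\nu(u)$ for an integer $n_i$,
set
\[
T_{i+1}=T_i-\lambda_iu^{n_i},
\]
where $\lambda_i\in\kk$ is the residue of $T_i/u^{n_i}$. Then
$\nu(T_{i+1})>\nu(T_i)$, so if the process does not stop,
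$\nu(T_i)\to\infty$. Since $T_i\equiv v$ modulo $u$, the pairs
$(u,T_i)$ and $(x,T_i)$ are regular parameters of $\bar R$ and
$\bar S$ respectively.

\medskip
\emph{The discrete case.} Here $\nu(u)$ generates $\G$, so the
process does not stop. Any infinite subsequence of $\{T_i\}$ contains
elements of arbitrarily large value. By Lemma \ref{parameter}, part
1), it forms a generating sequence in $\bar R$ together with $u$, and
in $\bar S$ together with $x$. In particular $\{u,\{T_i\}_{i>0}\}$
and $\{x,\{T_i\}_{i>0}\}$ are generating sequences, and neither is
minimal. This proves (5).

\medskip
\emph{The non-discrete case.} No $T_i$ lies in $m_{\bar R}^2$, so the
process stops by Lemma \ref{criterion}, part 1). Let $y$ be the last
$T_i$. Then $\nu(y)\notin\ZZ\nu(u)$. Since $\nu^*(x)$ has order $e$
modulo $\G$, we have
\begin{equation}\label{order}
\ZZ\nu^*(x)\cap\G=\ZZ\nu(u),
\end{equation}
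and therefore $\nu(y)\notin\ZZ\nu^*(x)$.

We claim that
\begin{equation}\label{semigroup}
\Phi_{\bar S}=\Phi_{\bar R}+\NN\,\nu^*(x).
\end{equation}
The inclusion $\supset$ is clear. Let $M=\sum_{i=0}^{e-1}\bar Rx^i$.
Since $m_{\bar R}\bar S=(x^e,y)\bar S$, we have
$\bar S=M+m_{\bar R}\bar S$. By iteration,
$\bar S=M+m_{\bar R}^N\bar S$ for every $N$. Given $0\ne f\in\bar S$,
take $N$ so large that every element of $m_{\bar R}^N\bar S$ has
value greater than $\nu^*(f)$. Then $f$ has the same value as some
$\sum_{i<e}r_ix^i$ with $r_i\in\bar R$. The nonzero terms of this sum
have values in distinct cosets of $\G$. Hence
$\nu^*(f)=\nu(r_i)+i\nu^*(x)$ for some $i$, which proves
(\ref{semigroup}).

Next we check that the distinct values $\nu^*(x)$ and $\nu(y)$ are
irreducible in $\Phi_{\bar S}$. If $\nu(y)$ were a sum of two smaller
elements, it would be a multiple of $\nu^*(x)$ by Lemma
\ref{parameter}, part 2), and we have excluded this. In the same way,
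if $\nu^*(x)$ were reducible, it would equal $j\nu(y)$ with $j\ge2$.
For $e>1$ this contradicts $\nu^*(x)\notin\G$. For $e=1$ it
contradicts $\nu^*(x)=\nu(u)\le\nu(v)\le\nu(y)$.

The semigroup $\Phi_{\bar S}$ has infinitely many irreducible
elements, since $\G^*$ is not finitely generated. List them without
repetition as
\[
\nu^*(x),\quad\beta_1=\nu(y),\quad\beta_2,\quad\beta_3,\ \dots
\]
By (\ref{semigroup}) and irreducibility, each $\beta_l$ lies in
$\Phi_{\bar R}$. Put $H_0=u$ and $H_1=y$, and for $l\ge2$ choose any
$H_l\in\bar R$ of value $\beta_l$. By the last statement of Section
\ref{gs}, $\{x,\{H_l\}_{l>0}\}$ is a minimal generating sequence of
$\nu^*$ in $\bar S$.

Finally, let $\gamma\in\Phi_{\bar R}$. In $\Phi_{\bar S}$ we can
write $\gamma=j\nu^*(x)+\sum_lm_l\beta_l$ with $j,m_l\in\NN$. Then
$j\nu^*(x)\in\G$, so it is a nonnegative multiple of $\nu(u)$ by
(\ref{order}). Thus the values of $\{H_l\}_{l\ge0}$ generate
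$\Phi_{\bar R}$. By Lemma \ref{criterion}, $\{H_l\}_{l\ge0}$ is a
generating sequence of $\nu$ in $\bar R$. Since $H_0=x^e\delta$ and
$H_1=y$, this proves (4).
\end{proof}

\begin{remark}
In the non-discrete case, (\ref{semigroup}) and Lemma \ref{criterion}
show that \emph{every} generating sequence $\{u,\{Q_i\}\}$ in
$m_{\bar R}$ gives a generating sequence $\{x,\{Q_i\}\}$ in $\bar S$.
This applies in particular to the jumping polynomials of \cite{GK}.
\end{remark}

\begin{thebibliography}{GHK}

\bibitem[Ab1]{Ab1} S. Abhyankar, \emph{On the valuations centered in
a local domain}, Amer. J. Math. \textbf{78} (1956), 321--348.

\bibitem[Ab2]{Ab2} S. Abhyankar, \emph{Ramification theoretic methods
in algebraic geometry}, Ann. of Math. Studies 43, Princeton
University Press, 1959.

\bibitem[C1]{C1} S. D. Cutkosky, \emph{Ramification of valuations and
local rings in positive characteristic}, Comm. Algebra \textbf{44}
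(2016), 2828--2866; arXiv:1508.03362.

\bibitem[C2]{C2} S. D. Cutkosky, \emph{The role of defect and
splitting in finite generation of extensions of associated graded
rings along a valuation}, Algebra Number Theory \textbf{11} (2017),
1461--1488; arXiv:1701.01074.

\bibitem[C3]{C3} S. D. Cutkosky, \emph{Finite generation of
extensions of associated graded rings along a valuation},
arXiv:1704.05713.

\bibitem[CP]{CP} S. D. Cutkosky and O. Piltant, \emph{Ramification of
valuations}, Adv. Math. \textbf{183} (2004), 1--79.

\bibitem[CT]{CT} S. D. Cutkosky and B. Teissier, \emph{Semigroups of
valuations on local rings}, Michigan Math. J. \textbf{57} (2008),
173--193.

\bibitem[CV]{CV} S. D. Cutkosky and Pham An Vinh, \emph{Valuation
semigroups of two dimensional local rings}, Proc. London Math. Soc.
\textbf{108} (2014), 350--384.

\bibitem[E]{E} O. Endler, \emph{Valuation theory}, Springer-Verlag,
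1972.

\bibitem[GHK]{GHK} L. Ghezzi, H. T. H\`a and O. Kashcheyeva,
\emph{Toroidalization of generating sequences in dimension two
function fields}, J. Algebra \textbf{301} (2006), 838--866.

\bibitem[GK]{GK} L. Ghezzi and O. Kashcheyeva, \emph{Toroidalization
of generating sequences in dimension two function fields of positive
characteristic}, J. Pure Appl. Algebra \textbf{209} (2007), 631--649;
arXiv:0710.0697.

\bibitem[P]{P} O. Piltant, \emph{On the Jung method in positive
characteristic}, Ann. Inst. Fourier \textbf{53} (2003), 1237--1258.

\bibitem[Spi]{Spi} M. Spivakovsky, \emph{Valuations in function
fields of surfaces}, Amer. J. Math. \textbf{112} (1990), 107--156.

\end{thebibliography}

\end{document}
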